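\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\mathfrak{n}}

\title[Increasing stability of recovering a manifold]{Increasing stability of recovering a Riemannian manifold from a nonlinear Helmholtz equation at one wavenumber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a Riemannian manifold of dimension $n\ge3$, together with the coefficient of a cubic term, from the Dirichlet-to-Neumann map of a nonlinear Helmholtz equation at a single large wavenumber $k$. For smooth media that are known near the boundary, we prove a Lipschitz stability estimate with a constant polynomial in $k$ and a remainder $O(k^{-\infty})$. The only geometric hypothesis is that every point lies on a non-tangential geodesic without conjugate points of maximal multiplicity. Trapped geodesics and caustics are allowed. Under the same hypothesis, the corresponding estimate for the linear equation is false.
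\end{abstract}
\maketitle

\section{Introduction}

This article concerns the nonlinear Helmholtz equation
\begin{equation}\label{eq}
\Delta_gu+k^2u-cu^3=0\quad\text{in }M,
\end{equation}
where $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge3$ with smooth boundary, $\Delta_g$ is its Laplace--Beltrami operator, and $c$ is smooth and positive. (Negative $c$ reduces to this case by $u\mapsto\ii u$.) We ask how stably the Dirichlet-to-Neumann (DtN) map at one large wavenumber $k$ determines the medium when $M$, $g$ and $c$ are all unknown.

For the linear equation $\Delta_gu+k^2u-qu=0$ with $k=0$, this is the Calder\'on problem. In a Euclidean domain $q$ is uniquely determined \cite{SU}, and the stability is logarithmic \cite{Al} and no better \cite{Ma}. Uniqueness of $q$ on a class of conformally transversally anisotropic manifolds was proved in \cite{DKSU,DKLS}. Uniqueness of a general smooth metric at $k=0$ has recently been announced \cite{OAI}; see also \cite{CO}. The stability improves as $k$ grows. This was shown for a Euclidean potential in \cite{Is,INUW}, and for a refractive index, with a constant exponentially large in $k$, in \cite{NUW}. Potentials on manifolds were studied at large $k$ in \cite{UW,MSS}. For unknown metrics, the closest result is due to Ceki\'c, Krupchyk, Sahoo and Uhlmann \cite{CKSU}. They consider non-trapping metrics that agree near a strictly convex boundary, and prove that close DtN maps have lens data within $O(k^{-1/2})$ of each other. Passing from lens data to the metric requires a lens rigidity theorem, and lens rigidity fails in general \cite{CH}.

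Nonlinear interaction of waves supplies more information, as was discovered for hyperbolic equations in \cite{KLU18}. It was used in \cite{FO,LLLS} to recover a power type nonlinearity on transversally anisotropic manifolds. Increasing stability for such a coefficient was proved in Euclidean space in \cite{LSX}. Lu and Zhai \cite{LZ}, whose work is our starting point, extended it to transversally anisotropic manifolds with a simple transversal factor. Their estimate for $\|c\|_{L^2}$ has a remainder that decays like $1/\log k$. Krupchyk, Ma, Sahoo, Salo and St-Amant \cite{KMSSS} proved uniqueness of $c$ on much more general manifolds, for $k$ large depending on $c_1-c_2$. In these results on $c$, the manifold and its metric are known.

Here we recover the manifold and the metric along with $c$. For smooth media that are known near the boundary, one of which satisfies condition (H) below, we prove that for all $m$ and $N$
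\begin{equation}\label{intro}
\|g_1-\psi^*g_2\|_{C^m}+\|c_1-\psi^*c_2\|_{C^m}\le C\bigl(k^A\epsilon+k^{-N}\bigr)
\end{equation}
for some diffeomorphism $\psi$, whenever the right side is less than one. The number $\epsilon$ is the error in the data, and $A$ depends only on $n$. We assume no product structure, convexity, non-trapping condition or injectivity of a ray transform, and the two media need not be close a priori. The nonlinearity is essential: there are manifolds satisfying (H) that are not isometric, but whose linear DtN maps differ by $O(k^{-\infty})$. The data and the geometric condition are as follows.

\medskip
\noindent\textbf{The boundary data.} We call $k\ge1$ \emph{non-resonant} for $g$ if $k^2$ is at distance at least $k^{-n}$ from the Dirichlet spectrum of $-\Delta_g$. By Weyl's law, this excludes a set of wavenumbers of finite measure. For non-resonant $k$ and small $f\in C^2(\partial M)$, equation \eqref{eq} has a unique small solution with boundary value $f$, and we set $\Lambda f=\partial_\nu u|_{\partial M}$. Let $Pf$ denote the solution of $(\Delta_g+k^2)u=0$ with boundary value $f$. The first derivative of $\Lambda$ at zero is the linear DtN map $\mathcal Nf=\partial_\nu Pf$. As in \cite{FO,LLLS,LZ}, Green's formula gives for the third derivative
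\begin{equation}\label{identity}
\int_{\partial M}D_0^3\Lambda(f_1,f_2,f_3)\,f_4\,dS=6\int_Mc\,Pf_1\,Pf_2\,Pf_3\,Pf_4\,dV_g.
\end{equation}
For two media with the same boundary we put
\[
\epsilon=\sup\|(\mathcal N_1-\mathcal N_2)f_1\|_{L^2(\partial M)}+\sup\|(D_0^3\Lambda_1-D_0^3\Lambda_2)(f_1,f_2,f_3)\|_{L^2(\partial M)},
\]
with suprema over $\|f_i\|_{C^2(\partial M)}\le1$.

\medskip
\noindent\textbf{The geometric condition.} A geodesic segment is \emph{non-tangential} if it meets $\partial M$ exactly at its two endpoints and is transversal there. We call it \emph{regular} if, in addition, no two of its points are conjugate with the maximal multiplicity $n-1$. The condition is
\begin{equation}\tag{H}
\text{every point of $M$, including $\partial M$, lies on a regular geodesic.}
\end{equation}
One geodesic through each point is enough, and all others may be arbitrary. We will see that every transversally anisotropic manifold satisfies (H), and that (H) is open and dense among non-trapping metrics with strictly convex boundary.

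\medskip
Our problem is thus:

\smallskip
\textbf{Recover $(M,g,c)$ from $\mathcal N$ and $D_0^3\Lambda$, or from $\Lambda$, at one wavenumber.}

\medskip
As in \cite{LLLS,LZ,KMSSS}, we insert two Gaussian beams and their conjugates into \eqref{identity}. Since the metric is unknown, we use the result to decide whether the two geodesics meet. We then prove that this information alone determines the manifold. Earlier rigidity theorems of this kind, for the broken scattering relation \cite{KLU10} and for stitching data \cite{Me}, also use travel times to the intersection points, which our test does not provide. Finally, a quantitative form of the test gains a factor $k^{-1}$ each time it is applied, and iteration gives \eqref{intro}.

Section \ref{beams} treats the Gaussian beams, and Section \ref{geometry} the geometry of intersecting geodesics. The main theorems are stated and proved in Section \ref{proof}. Section \ref{examples} contains examples and counterexamples.

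\section{Gaussian beam solutions}\label{beams}

Let $M_1$ and $M_2$ share a boundary collar $[0,r_0]\times\partial M$, with coordinates $(r,y)$. We consider pairs $(g_j,c_j)$ on $M_j$ that coincide on the collar with a fixed pair $(g_0,c_0)$, where $(r,y)$ are boundary normal coordinates for $g_0$. We fix an extension of $g_0$ to small $r<0$. It is convenient to work with sequences, whose index we suppress, such that
\begin{equation}\label{seq}
\begin{gathered}
(g_j,c_j)\to(g_j^*,c_j^*)\ \text{ in }C^\infty,\qquad c_j^*>0,\\
k\to\infty,\qquad k\text{ is non-resonant for }g_1\text{ and }g_2.
\end{gathered}
\end{equation}
Constants never depend on the index, and finitely many terms may be discarded.

Let $\G=\{(y,\eta)\in T^*\partial M:|\eta|<1\}$. For a metric $g$ and $\alpha=(y,\eta)\in\G$, let $\gamma_\alpha$ be the unit speed geodesic that enters at $y$ with tangential momentum $\eta$, and let $\ell(\alpha)$ be the time of its first return to $\partial M$. The set $\G_g$ of those $\alpha$ for which $\gamma_\alpha$ is non-tangential is open. It is also dense. Indeed, the set where $\ell=\infty$ is null because the flow preserves the finite Liouville measure, and geodesics tangent to $\partial M$ depend on only $2n-3$ parameters. An index $j$ on $\gamma$, $\ell$ and similar objects refers to the metric on $M_j$.

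Let $R$ be the inverse of $\Delta_g+k^2$ with zero Dirichlet data.

\begin{lemma}\label{dirichlet}
There is $a=a(n)\ge1$ such that, for non-resonant $k$, the operators
\[
R:L^2\to H^2,\quad R:L^\infty\to C^1,\quad P:C(\partial M)\to C(M),\quad P:L^2(\partial M)\to L^2(M)
\]
have norm at most $Ck^a$.
\end{lemma}

\begin{proof}
We have $\|R\|_{L^2\to L^2}\le k^n$. If $R_0$ and $P_0$ are the operators for $k=0$, then $R=R_0-k^2R_0R$ and $P=P_0-k^2RP_0$. Iterating the first identity and using the $W^{2,p}$ estimates for $R_0$ gives the bounds for $R$. The second identity gives those for $P$.
\end{proof}

Fix $\alpha_*\in\G_{g_1^*}\cap\G_{g_2^*}$, let $\alpha$ be close to $\alpha_*$, and let $g$ be $g_1$ or $g_2$. We recall the Gaussian beam along $\gamma_\alpha$; see \cite{Ra}, \cite[Proposition 3.1]{DKLS} and \cite[Theorem 6.2]{MSS}. Extend $\gamma_\alpha$ slightly beyond both endpoints, and take Fermi coordinates $(t,z)$ with an initial frame that depends smoothly on $\alpha$ and is the same for both metrics. The beam is
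\[
v_\alpha=e^{\ii k\Theta}\chi(z/\delta)\sum_{l=0}^Jk^{-l}a_l,\qquad\Theta=t+\tfrac12z\cdot H(t)z+O(|z|^3),
\]
summed over the branches if $\gamma_\alpha$ intersects itself. Here $\chi$ is a cutoff equal to one near zero, and $\delta>0$ is small and fixed. The functions $\Theta$ and $a_l$ are polynomials in $z$. Their coefficients solve ordinary differential equations in $t$, which make the eikonal and transport equations hold to high order on $\gamma_\alpha$. We prescribe $H(0)=\ii I$, $a_0(0,0)=1$, and zero initial values for the remaining coefficients. Then $\Im\Theta\asymp|z|^2$, the amplitude $a_0$ does not vanish on $\gamma_\alpha$, and
\begin{equation}\label{beam}
\|v_\alpha\|_{L^\infty}\le C,\qquad\|v_\alpha\|_{C^2}\le Ck^2,\qquad\|(\Delta_g+k^2)v_\alpha\|_{C^2}=O(k^{-L}).
\end{equation}
Throughout, $L$ can be made as large as desired by increasing the order of the construction.

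Two further properties follow from the construction. First, $\Theta$ and $a_l$ are smooth in $\alpha$ and \emph{Lipschitz in the coefficients}. By this we mean that each $C^m$ norm of the change in such an object is bounded by a constant times some $C^{m'}$ norm of the change in $(g,c)$. This property is preserved by solving ordinary differential equations, by the implicit function theorem, by differentiation and by composition. Second, near $\partial M$ the beam $v_\alpha^j$ is the sum of an incoming part, where $t$ is near $0$, and an outgoing part $w^j$, where $t$ is near $\ell_j(\alpha)$. The incoming part is the same for both metrics.

The linear data force the outgoing parts to agree as well. The proof uses conservation of flux, which plays a similar role in \cite[Proposition 2.3]{CKSU}.

\begin{lemma}\label{exit}
The traces $f^j_\alpha=v^j_\alpha|_{\partial M}$ satisfy $\|f^1_\alpha-f^2_\alpha\|_{L^2(\partial M)}\le C(k\epsilon+k^{-L})$.
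\end{lemma}

\begin{proof}
Let $K\subset\G$ be a compact neighborhood of the tangential parts of both exit covectors, and put $h=1/k$. For small $|r|$, the usual recursion for symbols (as in \cite{LU}) gives tangential semiclassical operators $B(r)$ and $B'(r)$ such that
\[
-h^2\Delta_{g_0}-1=(hD_r-B')(hD_r+B)+O(h^\infty)\quad\text{microlocally near }K.
\]
Near $K$ both have principal symbol $(1-|\eta|_r^2)^{1/2}$. We extend the symbol of $B$ so that it is bounded below by a positive constant and is constant for large $\eta$. By G\aa rding's inequality \cite{Zw}, $\Re\langle B(0)f,f\rangle\ge\|f\|^2/C$ for small $h$.

The $r$-component of the covectors in the wave front set of $w^j$ is negative, so $hD_r-B'$ is elliptic there. Hence \eqref{beam} gives
\[
\partial_\nu w^j=\ii kB(0)w^j+O(k^{-L})\quad\text{in }L^2(\partial M),
\]
with the same operator for $j=1,2$. Moreover, Lemma \ref{dirichlet} gives
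\begin{equation}\label{exact}
P_jf^j_\alpha=v^j_\alpha-R_j(\Delta_{g_j}+k^2)v^j_\alpha=v^j_\alpha+O(k^{-L})\quad\text{in }C^1.
\end{equation}
Put $f=f_\alpha^1-f_\alpha^2$. Since the incoming parts cancel,
\[
\mathcal N_2f=\mathcal N_1f^1_\alpha-\mathcal N_2f^2_\alpha-(\mathcal N_1-\mathcal N_2)f^1_\alpha=\ii kB(0)f+O(k^2\epsilon+k^{-L})
\]
in $L^2(\partial M)$. Green's formula shows that $\Im\langle\mathcal N_2f,f\rangle=0$. Therefore $k\|f\|^2\le C(k^2\epsilon+k^{-L})\|f\|$.
\end{proof}

We can now compare the interactions of two beams in the two manifolds.

\begin{proposition}\label{key}
There is $A_0=A_0(n)$ with the following property. Assume \eqref{seq} and let $\alpha_*,\beta_*\in\G_{g_1^*}\cap\G_{g_2^*}$. Then the functions
\[
F_j(\alpha,\beta)=k^{n/2}\int_{M_j}c_j\,|v_\alpha^j|^2|v_\beta^j|^2\,dV_{g_j}
\]
satisfy $|F_1-F_2|\le C(k^{A_0}\epsilon+k^{-L})$ in a fixed neighborhood of $(\alpha_*,\beta_*)$.
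\end{proposition}

\begin{proof}
Let $Q_j(f,f')=\int_{M_j}c_j|P_jf|^2|P_jf'|^2\,dV_{g_j}$. By \eqref{exact}, $F_j=k^{n/2}Q_j(f^j_\alpha,f^j_\beta)+O(k^{-L})$. By \eqref{identity} and \eqref{beam},
\[
|Q_1(f^1_\alpha,f^1_\beta)-Q_2(f^1_\alpha,f^1_\beta)|\le Ck^6\epsilon.
\]
Finally, we estimate one factor in $L^2$ and three in $L^\infty$, using Lemmas \ref{dirichlet} and \ref{exit}, to get
\[
|Q_2(f^1_\alpha,f^1_\beta)-Q_2(f^2_\alpha,f^2_\beta)|\le Ck^{4a}(k\epsilon+k^{-L}).\qedhere
\]
\end{proof}

\section{Intersections of geodesics}\label{geometry}

In this section the metrics are fixed. We identify vectors and covectors by the metric, and regard each manifold as a domain in a closed one.

On the open set of unit vectors $(x,\xi)$ tangent to non-tangential geodesics, define smooth functions $t(x,\xi)$ and $\alpha(x,\xi)$ by $(x,\xi)=(\gamma_\alpha(t),\dot\gamma_\alpha(t))$. The geodesic flow preserves the contact form $\xi\cdot dx$, so
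\begin{equation}\label{contact}
\xi\cdot dx=dt+\alpha^*\lambda,
\end{equation}
where $\lambda$ is the tautological form on $\G\subset T^*\partial M$.

The symplectic space $(T_\alpha\G,d\lambda)$ is identified with the normal Jacobi fields along $\gamma_\alpha$. Let $V_\alpha(t)\subset T_\alpha\G$ be the Lagrangian subspace of fields that vanish at time $t$. It is the image under $d\alpha$ of the tangent space to the fiber $S_xM$, where $x=\gamma_\alpha(t)$. The velocity of the curve $V_\alpha$ is, up to sign, the quadratic form $Y\mapsto|Y'(t)|^2$ on $V_\alpha(t)$. Thus $V_\alpha$ is an immersion of $[0,\ell(\alpha)]$ into the Lagrangian Grassmannian, and \emph{it is an embedding exactly when $\gamma_\alpha$ is regular}. Its initial point is the tangent space to the fiber of $T^*\partial M$, whatever the metric. Regularity is an open condition on $\alpha$ and $g$.

We call $(x,\xi)$ regular if its geodesic is regular. For interior $x$, we call $(x,\xi,\xi')$ \emph{admissible} if both geodesics are regular, each passes through $x$ only once, and they have no other common point. This is also an open condition. The next lemma should be compared with \cite{KMSSS}, where such pairs are found at almost every point when all conjugate points have multiplicity at most $n-3$.

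\begin{lemma}\label{pairs}
At every interior point $x$, almost every pair of regular directions is admissible.
\end{lemma}

\begin{proof}
Consider vectors $t\xi$ with $\xi$ regular and $t\ne0$ in the parameter interval of its geodesic. At these vectors $d\exp_x$ has rank at least two. So each set $\exp_x^{-1}(z)$ lies locally in a submanifold of dimension $n-2$. It follows that, for each $z\in M$, the regular directions whose geodesic reaches $z$ at a nonzero time form a null set. In particular, almost every regular geodesic passes through $x$ only once.

Suppose now that $\exp_x(t\xi)=\exp_x(s\xi')$ with $t,s\neq0$. For fixed $\xi'$, the solutions $t\xi$ at which $d\exp_x$ is invertible lie on countably many curves. Their directions form a null set, since $n-1\ge2$. For fixed $\xi$, there are only finitely many points $z=\exp_x(t\xi)$ with $d\exp_x$ not invertible at $t\xi$, and the directions $\xi'$ that reach them form a null set. Fubini's theorem finishes the proof.
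\end{proof}

The following lemma says that a map which preserves the incidence of points and geodesics is an isometry. It is close in spirit to the recovery of a metric from distance differences \cite{LS}.

\begin{lemma}\label{isometry}
Let $U\times U'$ be a coordinate box in $SM_1$ over $U\subset M_1$, on which $t_1$ and $\alpha_1$ are defined. Let $\theta$ be a smooth function on this box, and let $(X,\Xi)$ be the position and momentum of $\gamma^2_{\alpha_1}$ at time $t_1+\theta$. Suppose that $\psi:U\to M_2$ is a local diffeomorphism and $\|X-\psi(x)\|_{C^2}\le\rho$ in coordinates. Then
\[
|\psi^*g_2-g_1|+|d\theta|\le C\rho,
\]
where $C$ depends only on the box and on bounds for the derivatives of the objects involved and for $(D\psi)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{contact}, $\Xi\cdot dX=\xi\cdot dx+d\theta$. With $\zeta=(D\psi)^T\Xi$, this gives
\[
\zeta\cdot dx=\xi\cdot dx+d\theta+O(\rho)\quad\text{in }C^1.
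\]
Hence the differential of $\theta$ along the fibers is $O(\rho)$ in $C^1$. So $d_x\theta=p(x)+O(\rho)$ with $p$ independent of $\xi$, and $\zeta=\xi+p+O(\rho)$. Let $G$ be the metric dual to $\psi^*g_2$ at $x$. As $\Xi$ has unit length,
\[
G(\xi+p,\xi+p)-1=O(\rho)
\]
for $\xi$ in a fixed open subset of the $g_1$-unit sphere. Restrictions of quadratic polynomials to the sphere form a finite-dimensional space of analytic functions, so the same bound holds on the whole sphere. The odd part in $\xi$ gives $p=O(\rho)$. The even part then gives $G(\xi,\xi)=1+O(\rho)$ for all $g_1$-unit $\xi$.
\end{proof}

We now prove that a manifold satisfying (H) is determined by which pairs of its geodesics intersect.

\begin{proposition}\label{rigidity}
Let $(M_1,g_1)$ and $(M_2,g_2)$ share a collar, let $g_1$ satisfy \textnormal{(H)}, and put $\G_{12}=\G_{g_1}\cap\G_{g_2}$. Assume that, for $\alpha,\beta\in\G_{12}$, whenever $\gamma_\alpha$ and $\gamma_\beta$ cross at a nonzero angle at an interior point of one manifold, they have a common point in the other. Then there is an isometry $M_1\to M_2$ equal to the identity near the boundary.
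\end{proposition}

\begin{proof}
Let $Z_j$ be the set of triples $(x,\xi,\xi')$ over the interior of $M_j$ such that $\xi\ne\pm\xi'$ and both $\alpha=\alpha_j(x,\xi)$ and $\beta=\alpha_j(x,\xi')$ are defined and lie in $\G_{12}$. This is a manifold of dimension $3n-2$. The map $\iota_j=(\alpha,\beta):Z_j\to\G\times\G$ is an immersion, because a variation that fixes both geodesics moves $x$ along both $\xi$ and $\xi'$. Below, $\{i,j\}=\{1,2\}$.

\smallskip
\noindent\emph{Step 1. Near each point of an open dense set $\Omega_i\subset Z_i$ there is a local diffeomorphism $\Psi:Z_i\to Z_j$ with $\iota_j\circ\Psi=\iota_i$.}

A pair in $\iota_i(Z_i)$ defines two geodesics that meet in $M_j$. Either the pair belongs to $\iota_j(Z_j)$, or these geodesics coincide up to orientation, or they share an endpoint. The last two cases define submanifolds of $\G\times\G$ of dimensions $2n-2$ and $3n-3$. Cover these submanifolds and $\iota_j(Z_j)$ by countably many compact embedded pieces. By Baire's theorem, each open subset of $Z_i$ has an open subset that $\iota_i$ maps into one piece. Since $\iota_i$ is an immersion, this piece has dimension $3n-2$. It is therefore a piece of $\iota_j(Z_j)$, and we take $\Psi=\iota_j^{-1}\circ\iota_i$.

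\smallskip
\noindent\emph{Step 2. The map $\Psi$ comes from a local isometry.}

Write $y(x,\xi,\xi')$ for the base point of $\Psi(x,\xi,\xi')$. The kernel of $d\alpha$ on $Z_i$ consists of the variations $(s,w)$ that move $x$ by $s\xi$ along $\gamma_\alpha$ and vary $\xi'$ covariantly by $w\perp\xi'$. By \eqref{contact}, the restriction of $\beta^*d\lambda$ to this kernel is
\[
\bigl((s,w),(\tilde s,\tilde w)\bigr)\mapsto\tilde s\langle w,\xi\rangle-s\langle\tilde w,\xi\rangle.
\]
As $\xi\ne\pm\xi'$, its null space is $\{s=0,\ w\perp\xi,\ w\perp\xi'\}$. This null space is defined in terms of $\iota_i$ alone, so $\Psi$ maps it to the corresponding space for $Z_j$, in which the base point does not move. Hence $y$ is unchanged when $\xi'$ is rotated with $x$ and $\xi$ fixed and the angle preserved. The same holds with $\xi$ and $\xi'$ exchanged.

Fix a triple and consider $O\mapsto y(x,O\xi,O\xi')$ near the identity of $SO(T_xM_i)$. We have shown that it is annihilated by the left-invariant fields belonging to the stabilizers of $\xi$ and of $\xi'$. For $n\ge3$ these two subalgebras generate $\mathfrak{so}(n)$. So $y$ locally depends only on $x$ and the angle between $\xi$ and $\xi'$. If we change the angle by moving only $\xi'$, then $y$ stays on $\gamma^j_\alpha$. If we move only $\xi$, it stays on $\gamma_\beta^j$. These geodesics are not parallel at $y$, so $y$ does not depend on the angle either.

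Thus $y=\psi(x)$, and $\psi$ is a local diffeomorphism because $\Psi$ is one. Lemma \ref{isometry} with $\rho=0$ shows that $\psi$ is an isometry, and that for a constant $\theta$
\begin{equation}\label{shift}
\psi(\gamma^i_\alpha(t))=\gamma^j_\alpha(t+\theta),\qquad V^i_\alpha(t)=V^j_\alpha(t+\theta)
\end{equation}
for all $(t,\alpha)$ near the given values. The second identity follows from the first, since $\psi_*$ maps fibers to fibers. The same formulas hold for $\beta$, with a constant $\theta'$.

\smallskip
\noindent\emph{Step 3. If $\alpha\in\G_{12}$ is regular for $g_1$, then $\ell_1(\alpha)=\ell_2(\alpha)$ and $V^1_\alpha=V^2_\alpha$.}

Every vector tangent to $\gamma^i_\alpha$ is a limit of the first vectors of triples in $\Omega_i$. Passing to the limit in \eqref{shift}, we find for each $t\in[0,\ell_i(\alpha)]$ a time $s\in[0,\ell_j(\alpha)]$ such that $V^i_\alpha$ at $t$ and $V^j_\alpha$ at $s$ have the same value and the same velocity. Take $i=2$. Since $V^1_\alpha$ is an embedding, $s$ is a smooth function of $t$, with $s'=1$ and $s(0)=0$. Hence $\ell_2\le\ell_1$, and $V^2_\alpha=V^1_\alpha$ on $[0,\ell_2]$. Taking $i=1$ shows that $V^2_\alpha$ covers the whole image of $V^1_\alpha$, so $\ell_1=\ell_2$.

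\smallskip
\noindent\emph{Step 4. The global isometry.}

For every $\alpha$ that is regular for $g_1$, define
\[
\psi(\gamma_\alpha^1(t))=\gamma^2_\alpha(t),\qquad0\le t\le\ell_1(\alpha),
\]
continuing $\gamma^2_\alpha$ in the closed extension if necessary. By Step 3 and the density of $\G_{12}$, the right side lies in $M_2$. For a triple in $\Omega_1$ with both directions regular, Step 3 and \eqref{shift} give $V^1_\alpha(t)=V_\alpha^1(t+\theta)$. So $\theta=0$, and likewise $\theta'=0$. Both geodesics therefore assign the same value to $\psi(x)$. Such triples are dense among all pairs of regular vectors with a common interior base point. By continuity and (H), $\psi$ is well defined on the interior of $M_1$.

It is smooth, as one sees by choosing a regular direction that depends smoothly on $x$. On a dense open set it coincides with the local isometries of Step 2, so $\psi^*g_2=g_1$ everywhere. By (H) at boundary points, every point near $\partial M$ is reached by a regular geodesic that has not yet left the collar. Hence $\psi$ is the identity near $\partial M$. Being open as a map into the extension, $\psi$ sends interior points to interior points. It is therefore a covering $M_1\to M_2$ with one sheet over the boundary, and so a diffeomorphism.
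\end{proof}

\section{Proof of the main result}\label{proof}

Let $M_1$ and $M_2$ share a collar as in Section \ref{beams}. Let $\mathcal K_j$ be a set of pairs $(g,c)$ on $M_j$, with $c>0$ and $(g,c)=(g_0,c_0)$ on the collar, that is compact in the $C^\infty$ topology. For $(g_j,c_j)\in\mathcal K_j$ put
\[
d_m=\min\Bigl\{1,\ \inf_\psi\bigl(\|g_1-\psi^*g_2\|_{C^m(M_1)}+\|c_1-\psi^*c_2\|_{C^m(M_1)}\bigr)\Bigr\},
\]
where $\psi$ ranges over the diffeomorphisms $M_1\to M_2$ that fix the boundary pointwise. If there are none, then $d_m=1$.

\begin{theorem}\label{main}
There is $A=A(n)$ such that the following holds. Assume that every metric in $\mathcal K_1$ satisfies \textnormal{(H)}. Then for all $m,N\in\mathbb N$ there is $C$ such that
\begin{equation}\label{estimate}
d_m\le C\bigl(k^A\epsilon+k^{-N}\bigr)
\end{equation}
for all $(g_j,c_j)\in\mathcal K_j$ and all $k\ge1$ that are non-resonant for $g_1$ and $g_2$.
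\end{theorem}

\begin{remark}
No geometric condition is imposed on $\mathcal K_2$. When the right side of \eqref{estimate} is less than one, the two manifolds are diffeomorphic. When $\epsilon\ge k^{-A-N}$, the estimate is of Lipschitz type. When $\epsilon\asymp k^{-A-N}$, it reads $d_m\le C\epsilon^{N/(A+N)}$, with an exponent that tends to one as $N\to\infty$.
\end{remark}

The same estimate holds for the DtN map itself.

\begin{theorem}\label{nonlinear}
There is $A_1=A_1(n)$ such that, under the hypotheses of Theorem \ref{main} and for large $k$, both maps $\Lambda_j$ are defined on the ball $\|f\|_{C^2(\partial M)}\le k^{-A_1}$ of complex functions, and
\[
d_m\le C\Bigl(k^{A+3A_1}\sup_{\|f\|_{C^2}\le k^{-A_1}}\|\Lambda_1f-\Lambda_2f\|_{L^2(\partial M)}+k^{-N}\Bigr).
\]
\end{theorem}

For a refractive index in Euclidean space, the diffeomorphism disappears.

\begin{corollary}\label{index}
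Consider $\Delta u+k^2\nn_ju-c_ju^3=0$ in a smooth bounded domain $\Omega\subset\mathbb R^n$. Let $(\nn_j,c_j)$ range over $C^\infty$-compact sets of positive functions that are prescribed in a fixed collar, and let the metrics $\nn_1dx^2$ satisfy \textnormal{(H)}. If $k^2\ge1$ is at distance at least $k^{-n}$ from the Dirichlet spectra of $-\nn_1^{-1}\Delta$ and $-\nn_2^{-1}\Delta$, then
\[
\|\nn_1-\nn_2\|_{L^2(\Omega)}+\|c_1-c_2\|_{L^2(\Omega)}\le C\bigl(k^A\epsilon+k^{-N}\bigr).
\]
\end{corollary}

To prove Theorem \ref{main}, take $A=A_0+1$ and suppose that \eqref{estimate} fails for some $m$ and $N$. With
\[
\mu=k^{A_0}\epsilon+k^{-N-1},
\]
there is then a sequence of media and wavenumbers along which $d_m/(k\mu)\to\infty$. Since $d_m\le1$, we have $k\mu\to0$ and $k\to\infty$. After passing to a subsequence, \eqref{seq} holds and $g_1^*$ satisfies (H). Proposition \ref{key} becomes
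\begin{equation}\label{F}
|F_1-F_2|\le C\mu.
\end{equation}
We will obtain a contradiction by proving $d_m=O(k\mu)$.

\subsection{Identification of the limit metrics}

We check the hypothesis of Proposition \ref{rigidity} for $g_1^*$ and $g_2^*$. Suppose that two geodesics with initial data in $\G_{12}$ cross at $(x,\xi,\xi')$ in $M_i$ and are disjoint in $M_j$. This situation persists under small changes of the triple. A non-tangential geodesic has finitely many self-intersections. By sliding $x$ a little along one geodesic and then along the other, we may assume that each passes through $x$ only once.

Let $\alpha,\beta$ be the initial data of the $g_i$-geodesics through $x$ in the directions $\xi,\xi'$, and use sufficiently narrow beams. In $M_j$ their supports are disjoint, so $F_j=0$. In $M_i$ both beams are bounded below on the ball of radius $k^{-1/2}$ about $x$. As $c_i>0$, we get $F_i\ge1/C$. This contradicts \eqref{F}.

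Thus the limit metrics are isometric. Pulling back $(g_2,c_2)$ by the isometry changes neither the data nor the spectrum. From now on
\begin{equation}\label{same}
M_1=M_2=M,\qquad g_1^*=g_2^*=g^*,
\end{equation}
and the two media agree on some fixed collar. The words regular and admissible refer to $g^*$. We identify the sphere bundles of different metrics by rescaling.

\subsection{A quantitative intersection test}

For a sequence $\rho\ge\mu$, write $X\prec\rho$ if $\sup|X|=O(k^\sigma\rho)$ for every $\sigma>0$. If $X$ is also bounded in $C^\infty$, then all its derivatives are $\prec\rho$, by interpolation and the bound $\rho\ge k^{-N-1}$. We assume that
\begin{equation}\label{hyp}
g_1-g_2\prec\rho,\qquad c_1-c_2\prec\rho,\qquad\mu\le\rho\le1,
\end{equation}
which is true for $\rho=1$. Any object that is Lipschitz in the coefficients then differs by $\prec\rho$ between the two media, together with its derivatives. Put
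\[
\rho'=\mu+\rho/k,
\]
and note that $k\rho'\le2$.

For regular $(x,\xi)$, let $\Gamma(x,\xi)$ be a short arc, of fixed length, of the $g_2$-geodesic with initial data $\alpha_1(x,\xi)$, centered at time $t_1(x,\xi)$. These arcs converge smoothly to an arc of the $g^*$-geodesic through $(x,\xi)$.

\begin{lemma}\label{test}
Assume \eqref{hyp}. In a fixed neighborhood of any admissible triple,
\[
\dist\bigl(\Gamma(x,\xi),\Gamma(x,\xi')\bigr)\prec\rho'.
\]
If moreover $g_1-g_2\prec\rho'$, then $c_1(x)-c_2(x)\prec\rho'$ there.
\end{lemma}

\begin{proof}
Let $p=(\alpha,\beta)$ vary near the initial data of the given admissible triple. For narrow beams, $v_\alpha^jv_\beta^j$ is supported in a small coordinate ball, on which each beam has a single branch. The function $\varphi_j=2\Im(\Theta^j_\alpha+\Theta^j_\beta)$ is comparable there to the sum of the squared distances to the two geodesics. These are not parallel, so $\varphi_j$ is strictly convex on the ball. Let $D_j(p)\ge0$ be its minimum, attained at $x_j(p)$. Laplace's method \cite[Theorem 7.7.5]{Ho} gives
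\[
F_j=e^{-kD_j}b_j+O(k^{-N-1}),\qquad b_j=c_j(x_j)E_j+\sum_{l=1}^{N}k^{-l}b_{j,l}.
\]
The functions $D_j$, $x_j$, $E_j$ and $b_{j,l}$ of $p$ are bounded in $C^\infty$ and Lipschitz in the coefficients. The first three do not involve $c_j$, and $E_j\ge1/C$. Thus
\[
W=D_1-D_2-k^{-1}\log(b_1/b_2)
\]
is bounded in $C^\infty$, and \eqref{F} says that $e^{-kD_1}b_1(1-e^{kW})=O(\mu)$.

Now fix $p=(\alpha_1(x,\xi),\alpha_1(x,\xi'))$. Then $x_1(p)=x$, $D_1(p)=0$ and $\nabla D_1(p)=0$. On the ball of radius $k^{-1/2}$ about $p$ we have $kD_1\le C$, and therefore $|kW|\le C\mu$. The interpolation inequality on this ball gives
\[
|\nabla W(p)|\le C\bigl(k^{1/2}\sup|W|+k^{-N-1}\|W\|_{C^{2N+3}}\bigr)\le C\mu.
\]
Since $\nabla\log(b_1/b_2)\prec\rho$, we conclude that $\nabla D_2(p)\prec\rho'$.

Let $d$ be the distance between the two arcs. It tends to zero, and $D_2(p)\asymp d^2$. The map $(t,\alpha)\mapsto\gamma^2_\alpha(t)$ is a submersion, so a change of $\alpha$ of size $O(d)$ makes the arcs meet. Hence there is $p_*$ with $|p-p_*|\le Cd$ and $D_2(p_*)=0$. As $D_2\ge0$, also $\nabla D_2(p_*)=0$. Taylor's formula yields
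\[
2D_2(p)=\nabla D_2(p)\cdot(p-p_*)+O(d^3).
\]
Thus $d\le C|\nabla D_2(p)|\prec\rho'$, which is the first assertion.

It follows that $kD_2(p)\prec k(\rho')^2\le2\rho'$, and so
\[
\log(b_1/b_2)(p)=-kD_2(p)-kW(p)\prec\rho'.
\]
The terms with $l\ge1$ contribute $\prec\rho/k$ to $b_1-b_2$. Hence $c_1(x_1)E_1-c_2(x_2)E_2\prec\rho'$ at $p$. If $g_1-g_2\prec\rho'$, then $x_1-x_2$ and $E_1-E_2$ are $\prec\rho'$, and the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The next lemma converts the test into a gain of $k^{-1}$ for the coefficients.

\begin{lemma}\label{gain}
Assume \eqref{same} and \eqref{hyp}. There are diffeomorphisms $\psi$ of $M$, equal to the identity on a fixed collar and tending to the identity in $C^\infty$, such that
\[
g_1-\psi^*g_2\prec\rho',\qquad c_1-\psi^*c_2\prec\rho'.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Three arcs.} Let $\xi_1,\xi_2,\xi_3$ be linearly independent, and suppose that the arcs $\Gamma_i=\Gamma(x,\xi_i)$ have mutual distances $\prec\rho'$. Choose $p_{il}\in\Gamma_i$ with $p_{il}-p_{li}\prec\rho'$ in coordinates. All these points tend to $x$. The chords
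\[
p_{12}-p_{13},\qquad p_{23}-p_{21},\qquad p_{31}-p_{32}
\]
have sum $\prec\rho'$, and their directions tend to $\pm\xi_1,\pm\xi_2,\pm\xi_3$. So each chord is $\prec\rho'$. By transversality, a point at distance $\prec\rho'$ from $\Gamma_1$ and $\Gamma_2$ is at distance $\prec\rho'$ from $p_{12}$, and hence from $\Gamma_3$.

\smallskip
\noindent\emph{Step 2. Adapted maps.} Say that a sequence of locally defined maps $\psi$, tending to the identity, is \emph{adapted} at a regular vector if
\[
\dist(\psi(x),\Gamma(x,\xi))\prec\rho'
\]
for $(x,\xi)$ in a fixed neighborhood of that vector. If $\psi$ is adapted in one direction at an interior point $x$, it is adapted in an open set of directions. By Lemma \ref{pairs} and Fubini's theorem, this set contains $\xi_1\ne\pm\xi_2$ such that almost every regular $\xi_3$ forms an admissible pair with each of them. Lemma \ref{test} and Step 1 then show that $\psi$ is adapted in almost every regular direction at $x$. Consequently, two maps that are each adapted in some direction at $x$ are adapted in two common non-parallel directions. They therefore differ by $\prec\rho'$ near $x$.

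Adapted maps exist near every interior point $x_0$. By (H) and Lemma \ref{pairs}, there are independent directions $\xi_1,\xi_2,\xi_3$ at $x_0$ that are pairwise admissible. Extend $\xi_1,\xi_2$ to vector fields, and let $\psi(x)$ be the point of $\Gamma(x,\xi_1)$ closest to $\Gamma(x,\xi_2)$ in coordinates. By the implicit function theorem, $\psi$ is smooth and Lipschitz in the coefficients, and it is the identity if $g_1=g_2$. So $\psi\to\mathrm{id}$ in $C^\infty$ and $\psi-\mathrm{id}\prec\rho$. By Lemma \ref{test} and Step 1, $\psi$ is adapted at $(x_0,\xi_3)$, and hence in some direction at every nearby point.

\smallskip
\noindent\emph{Step 3. Gluing.} By (H) at boundary points and compactness, there is $r_1>0$ such that every point with $0<r<3r_1$ is reached by a regular geodesic that has not yet left the common collar. For such vectors $x\in\Gamma(x,\xi)$. So the identity is adapted in some direction at each of these points.

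Let $U_0=\{r<3r_1\}$ and $\psi_0=\mathrm{id}$. Cover $M\setminus U_0$ by finitely many open sets $U_1,\dots,U_q$, disjoint from $\{r\le r_1\}$, that carry maps $\psi_1,\dots,\psi_q$ from Step 2. With a subordinate partition of unity and the exponential map of $g^*$, set
\[
\psi(x)=\exp_x\Bigl(\sum_{l=0}^q\chi_l(x)\exp_x^{-1}\psi_l(x)\Bigr).
\]
Then $\psi=\mathrm{id}$ for $r\le r_1$, $\psi\to\mathrm{id}$ in $C^\infty$, and $\psi-\mathrm{id}\prec\rho$. In particular $\psi$ is a diffeomorphism. By Step 2, $\psi-\psi_l\prec\rho'$ locally in $U_l$. Thus $\psi$ is adapted in some direction at every interior point.

\smallskip
\noindent\emph{Step 4. The estimates.} Near a vector at which $\psi$ is adapted, let $X=\gamma^2_{\alpha_1}(t_1+\theta)$ be the point of $\Gamma(x,\xi)$ closest to $\psi(x)$. The functions $X$ and $\theta$ are bounded in $C^\infty$, so $X-\psi(x)\prec\rho'$ with all derivatives. Lemma \ref{isometry} and the compactness of $M\setminus\{r<r_1\}$ give $g_1-\psi^*g_2\prec\rho'$ on $M$.

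The pulled-back sequence $(\psi^*g_2,\psi^*c_2)$ has the same data, spectrum and limit as before. It agrees with $(g_1,c_1)$ for $r\le r_1$, and it satisfies \eqref{hyp} because $\psi-\mathrm{id}\prec\rho$. The second assertion of Lemma \ref{test}, applied to this sequence, gives $c_1-\psi^*c_2\prec\rho'$.
\end{proof}

Starting from $\rho=1$, we apply Lemma \ref{gain} $N+1$ times, each time replacing $(g_2,c_2)$ by its pull-back. The final value of $\rho$ is at most $2\mu+k^{-N-1}\le3\mu$. The composition $\psi$ of the diffeomorphisms therefore satisfies $g_1-\psi^*g_2\prec\mu$ and $c_1-\psi^*c_2\prec\mu$, with all derivatives. In particular $d_m=O(k\mu)$. This contradiction proves Theorem \ref{main}.\qed

\subsection{Proofs of Theorem \ref{nonlinear} and Corollary \ref{index}}

Take $A_1=2a+1$. By Lemma \ref{dirichlet}, for large $k$ and $\|f\|_{C^2}\le k^{-A_1}$, the map $u\mapsto Pf+R(cu^3)$ is a contraction of the ball of radius $k^{-a}$ in $C(M)$. Its fixed point is holomorphic in $f$, and hence so is $\Lambda f$. Cauchy's estimates give $\epsilon\le Ck^{3A_1}\sup\|\Lambda_1f-\Lambda_2f\|_{L^2}$, and Theorem \ref{nonlinear} follows.

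For the corollary, note that Theorem \ref{main} holds with the same proof if $\Delta_g$ is replaced by the conformal Laplacian. The added potential is real, Lipschitz in the metric and natural under diffeomorphisms, and it changes only lower order terms of the beams and of $B$. The substitution $u=\nn^{(n-2)/4}\tilde u$ turns the equation into \eqref{eq} for the conformal Laplacian of $g=\nn\,dx^2$, with coefficient $\tilde c=c\,\nn^{(n-4)/2}$. It changes $\epsilon$ by a bounded factor.

Put $\delta=k^A\epsilon+k^{-N}$, which we may assume small. We obtain $\psi$ fixing $\partial\Omega$ with
\begin{equation}\label{conformal}
(\nn_2\circ\psi)\,(D\psi)^TD\psi=\nn_1I+O(\delta),\qquad\tilde c_2\circ\psi=\tilde c_1+O(\delta).
\end{equation}
The singular values of $D\psi$ are bounded above and below, and differ from each other by $O(\delta)$. In the Hilbert--Schmidt norm, this gives $|D\psi|^n\le n^{n/2}\det D\psi+C\delta^2$. Integrating, we get $\int_\Omega(|D\psi|^n-|I|^n)\le C\delta^2$. On the other hand, $\int_\Omega(D\psi-I)=0$, and
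\[
|Y|^n-|I|^n\ge n|I|^{n-2}\langle I,Y-I\rangle+|Y-I|^2/C
\]
for all matrices $Y$. Hence $\|D\psi-I\|_{L^2}\le C\delta$, and $\|\psi-\mathrm{id}\|_{L^2}\le C\delta$ by Poincar\'e's inequality. Inserting these bounds into \eqref{conformal} proves the corollary.\qed

\section{Examples and counterexamples}\label{examples}

We first show that (H) is a mild condition.

\begin{proposition}
\textnormal{(i)} Every compact smooth domain in the interior of a product $(\mathbb R\times M_0,dx_1^2+g_0')$ satisfies \textnormal{(H)}.

\textnormal{(ii)} On any $M$, condition \textnormal{(H)} is $C^\infty$-open. It is dense among the metrics for which every point lies on a non-tangential geodesic. These include all non-trapping metrics with strictly convex boundary.
\end{proposition}

\begin{proof}
(i) Geodesics through $x$ with directions close to $\pm\partial_{x_1}$ leave the domain in bounded time. Their projections to $M_0$ are short, so they have no conjugate points. The preimage of $\partial M$ under $\exp_x$ is thus a hypersurface in this cone of directions, away from the origin. By Sard's theorem, almost every such geodesic is transversal to $\partial M$.

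(ii) Openness follows from the openness of regularity and the compactness of $M$. For density we use local perturbations of the kind introduced in \cite{KT}. Given $x_0$, choose $n+1$ distinct non-tangential geodesics $\gamma_0,\dots,\gamma_n$ through it, and extend their directions to vector fields near $x_0$. This defines $n+1$ geodesics for every nearby point $x$ and nearby metric. If none of them is regular, there are times $t_i<s_i$ with
\begin{equation}\label{bad}
V_i(t_i)=V_i(s_i),\qquad i=0,\dots,n.
\end{equation}
Locally, each of these conditions is the vanishing of a quadratic form on $V_i(t_i)$, that is, $n(n-1)/2\ge3$ equations.

Consider a solution at $x_0$ for the given metric. Choose a point of $\gamma_i$ between $t_i$ and $s_i$ that is not conjugate to $\gamma_i(t_i)$, is not a self-intersection, and lies on no other $\gamma_l$. In Fermi coordinates near it, add a small multiple of $\chi S(z,z)\,dt^2$ to the metric, where $\chi\ge0$ is a bump function and $S$ is a symmetric matrix. This preserves all the geodesics $\gamma_l$ and changes the curvature matrix along $\gamma_i$ by the same multiple of $-\chi S$. The first variation of the $i$th quadratic form is, up to sign, $Y\mapsto\int\chi S(Y,Y)\,dt$. If $\chi$ has small support, every quadratic form arises in this way, because $Y\mapsto Y(t)$ is invertible on $V_i(t_i)$ at the chosen point. So the equations \eqref{bad} have independent differentials.

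Conjugate points are separated by a fixed time. By compactness, one $q$-parameter linear family of perturbations therefore works for all solutions over a finite cover of $M$, and for all small values of the parameters. The solutions of \eqref{bad}, in the variables $x,t_i,s_i$ and the parameters, lie in manifolds of dimension at most
\[
n+2(n+1)+q-3(n+1)<q.
\]
Hence (H) holds for almost every small value of the parameters.
\end{proof}

Next we show that the linear data alone satisfy no estimate like \eqref{estimate}, with any remainder that tends to zero. The metrics are versions of the classical lens-equivalent cylinders with a movable bulge; see \cite{CH}.

\begin{proposition}\label{linearfails}
There are metrics $g_1,g_2$ on $[0,10]\times\mathbb T^{n-1}$ that satisfy \textnormal{(H)} and agree near the boundary, such that $\inf_\psi\|g_1-\psi^*g_2\|_{C^0}>0$, while $\|\mathcal N_1-\mathcal N_2\|_{L^2\to L^2}=O(k^{-\infty})$ for $k$ non-resonant for both.
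\end{proposition}

\begin{proof}
Let $f_0>0$ be smooth, equal to $1$ on $[0,1]\cup[9,10]$ and to $2$ on $[2,8]$. Take a nonzero $b\ge0$ in $C_c^\infty((0,1))$, and put
\[
g_j=dr^2+f_j(r)^2dy^2,\qquad f_j(r)=f_0(r)+b(r-2-j).
\]
The geodesics $y=\text{const}$ cover the manifold. They are regular, since the Jacobi fields $\partial_{y_i}$ never vanish. The volume of the set of points within distance $4$ of $\{r=0\}$ is different for the two metrics, so the infimum is positive.

Both DtN maps preserve each Fourier mode $e^{\ii l\cdot y}$. By Lemma \ref{dirichlet}, it suffices to find, for given Dirichlet data in one mode, $O(k^{-\infty})$ approximate solutions of the two equations with the same Cauchy data. If $|l|\ge3k/2$, we cut off $\exp(-r\sqrt{|l|^2-k^2})$ inside $[0,1)$, and do the same at the other end. This solves both equations up to $O(|l|^{-\infty})$.

If $|l|\le3k/2$, then $k^2-|l|^2/f_j^2\ge7k^2/16$ on $[2,8]$. The WKB method to all orders gives approximate solutions $w_j^\pm$ there, with error $O(k^{-\infty})$. They equal $e^{\pm\ii\omega r}$ to the left of the bulge and a constant multiple of $e^{\pm\ii\omega r}$ to its right, where $\omega^2=k^2-|l|^2/4$. We may take $w_2^\pm(r)=e^{\pm\ii\omega}w_1^\pm(r-1)$, so $w_2^\pm-w_1^\pm$ is supported in $[3,5]$. On $[2,8]$ the exact $g_1$-solution is $C_+w_1^++C_-w_1^-+O(k^{-\infty})$, with polynomially bounded $C_\pm$. Adding $\sum C_\pm(w_2^\pm-w_1^\pm)$ to it gives the required approximate $g_2$-solution.
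\end{proof}

Finally, (H) cannot simply be omitted from Theorem \ref{main}.

\begin{proposition}\label{sphere}
Let $M$ be the round sphere $\mathbb S^n$ with a small ball about the north pole removed. There are $c_1,c_2>0$, equal near the boundary, such that $d_0>0$ while $\epsilon=O(k^{-\infty})$ along an unbounded set of non-resonant $k$.
\end{proposition}

\begin{proof}
Let $U$ be a small ball centered on the equator, and take a nonzero $\varphi\in C_c^\infty(U)$ with values in $[0,1/2]$. Put $c_1=1$ and $c_2(x)=1+\varphi(x)-\varphi(-x)$. Then $d_0>0$ and $\mathcal N_1=\mathcal N_2$. Let $\kappa^2=k^2+(n-1)^2/4$ and $z=e^{\ii\pi(\kappa-(n-1)/2)}$. We use the non-resonant $k$ with $|\Im z|\ge1/2$.

Let $u$ be a solution of $(\Delta_g+k^2)u=0$ with polynomially bounded $L^2$ norm. Cut it off inside a slightly larger polar ball $B$, and regard it as a function on $\mathbb S^n$. The operator $T=(-\Delta_g+(n-1)^2/4)^{1/2}$ satisfies $e^{\pm\ii\pi(T-\kappa)}u(x)=z^{\mp1}u(-x)$. Also, $(T-\kappa)u=(T+\kappa)^{-1}(-\Delta_g-k^2)u$ is $O(k^{-\infty})$ outside $B$. By Duhamel's formula and Egorov's theorem \cite{Zw}, $u(-\cdot)=zu$ microlocally at unit covectors whose forward half great circle misses $\overline B$. Likewise $u(-\cdot)=\bar zu$ at those whose backward half great circle misses $\overline B$.

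Over $U$ both statements apply, unless the direction is close to south or north. Since $|z-\bar z|\ge1$, $u$ is negligible in all other directions, and it is negligible off the unit sphere bundle by ellipticity. Hence, on $U$ and modulo $O(k^{-\infty})$,
\[
u=u^++u^-,\qquad u(-\cdot)=zu^++\bar zu^-,
\]
where $u^+$ and $u^-$ oscillate in directions close to south and north. Expand the integral of $\varphi$ against a product of four such solutions. Terms with unequal numbers of plus and minus signs are $O(k^{-\infty})$ by non-stationary phase. The other terms acquire the factor $z^2\bar z^2=1$ under $x\mapsto-x$. Thus $\int(c_1-c_2)u_1u_2u_3u_4\,dV_g=O(k^{-\infty})$, and \eqref{identity} with Lemma \ref{dirichlet} gives $\epsilon=O(k^{-\infty})$.
\end{proof}

\begin{remark}
Unlike the estimate of \cite{LZ}, the bound \eqref{estimate} does not tend to zero with $\epsilon$ when $k$ is fixed, and it requires smooth coefficients that are known near the boundary. Also, Proposition \ref{sphere} concerns only the derivatives of $\Lambda$ up to order three. We do not know whether the higher derivatives allow (H) to be removed from Theorem \ref{nonlinear}.
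\end{remark}

\end{document}
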